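# The Hanf numbers of stationary logic: the infinitary case and its consistency strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed that the Hanf numbers of well-ordering logic, logic with quantification over countable sets, stationary logic and second-order logic can be ordered in exactly six ways. We prove the corresponding theorem for the extensions of $\mathcal L_{\kappa,\omega}$, with optimal hypotheses. Assuming only Con(ZFC), each ordering can hold for all $\kappa$ below a given bound, and three of them can hold for all $\kappa$. For each of the other three, holding for all $\kappa$ is equiconsistent with a partition hypothesis of Baumgartner and Galvin. We also find the exact strength of these three at $\kappa=\aleph_{n+1}$ when $2^{\aleph_0}\le\aleph_n$.

## §0 Introduction

Stationary logic originates in [Sh 43], and Barwise, Kaufmann and Makkai [BKM] developed its model theory. Although it is countably compact, Kaufmann and Shelah [KfSh 150] found that on large models it interprets quantification over countable sets. They also showed that in $L$ its Hanf number is that of second-order logic.

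Call $\kappa$ a *level* if it is $\omega$ or a successor cardinal. Let $h^{wo}_\kappa,h^c_\kappa,h^{aa}_\kappa,h^{II}_\kappa$ be the Hanf numbers of the four corresponding extensions of $\mathcal L_{\kappa,\omega}$ (see 1.1). By [KfSh 150] and [Sh 211, 2.1], ZFC proves
$$h^{wo}_\kappa\le h^c_\kappa\le h^{aa}_\kappa\le h^{II}_\kappa,\qquad h^c_\kappa<h^{II}_\kappa .$$
This leaves six *patterns* of equalities and inequalities. We call the three with $h^{wo}_\kappa<h^c_\kappa$ *strict*.

The main theorem of Shelah's [Sh 211] is that all six patterns are consistent at level $\omega$, relative to ZFC. At higher levels that paper uses large cardinals for the strict patterns, and its concluding remarks leave two gaps in consistency strength. We close both. The hypotheses $(**)$, $E(\lambda)$ and $R(\theta)$ are defined in 1.2.

**0.1 Theorem.**

(1) *Each non-strict pattern holds at all levels at once, with GCH, in some generic extension of $L$. Given a cardinal $\mu$ of $L$, each strict pattern holds at all levels $\le\mu$ at once in some generic extension of $L$ with the same cardinals up to $\mu$.*

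*Let $\Pi$ be a strict pattern. In each of (2), (3) and (4), the three theories are equiconsistent over ZFC.*

(2) *GCH and $\Pi$ at every level; $\ h^{wo}_\kappa<h^c_\kappa$ for a proper class of levels; $\ (**)$.*

(3) *For $2\le n<\omega$: GCH and $\Pi$ at level $\aleph_{n+1}$; $\ 2^{\aleph_0}\le\aleph_n$ and $h^{wo}_{\aleph_{n+1}}<h^c_{\aleph_{n+1}}$; $\ E(\aleph_n)$.*

(4) *GCH and $\Pi$ at level $\aleph_2$; $\ $CH and $h^{wo}_{\aleph_2}<h^c_{\aleph_2}$; $\ R(\theta)$ holds for some $\theta$.*

*Proof.* See §2 for the lower bounds and §§3–4 for the models. They are put together in 5.1.

Part (1) contains the theorem of [Sh 211], where the strict patterns are obtained from Con(ZFC) at the levels $\omega$ and $\omega_1$. In the situation of (4), the bounds there are an inaccessible cardinal and "Ord is Mahlo". In (2) and (3) they are the existence of sharps and $(**)$. We find that $(**)$ is exactly right for all levels together, but too strong in (3), and that "Ord is Mahlo" is too strong in (4); see 5.2.

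The first sentence of (1) and the upper bound in (2) are essentially in [Sh 211]. We include them because one construction gives all the upper bounds. The use of Cohen reals, iterated Namba forcing and classes of Lévy collapses also comes from that paper. Arguments that recover the core model from limited information, as in 2.3 and 3.4, appear for other logics in [KMV] and [VW].

**Notation.** Cardinals are infinite, and strong limit cardinals are uncountable. Generic extensions may be trivial or class-generic. $K$ is the Dodd–Jensen core model and $K_\mu=H(\mu)^K$. An uncountable cardinal $\xi$ is *$\Sigma_n$-correct* if $H(\xi)\prec_{\Sigma_n}V$, and *correct* if it is $\Sigma_2$-correct. We often use that a $\Pi_2$ statement is true iff it holds in every $H(\zeta)$, $\zeta>\omega$, containing its parameters. Indiscernibles are distinct elements, indexed by ordinals and indiscernible for quantifier-free formulas.

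## §1 Preliminaries

**1.1 Definition.** The logics $\mathcal L^{wo}_\kappa,\mathcal L^c_\kappa,\mathcal L^{aa}_\kappa,\mathcal L^{II}_\kappa$ extend $\mathcal L_{\kappa,\omega}$ by, respectively:

- the quantifier "is a well-ordering";
- quantification over countable subsets;
- the quantifier "for a club of countable subsets";
- quantification over binary relations.

Formulas have finitely many free variables and are coded in $H(\kappa)$. A sentence $\psi$ is *bounded* if it does not have arbitrarily large models. Then $h(\psi)$ is the least cardinal above the sizes of its models. We put $h^Q_\kappa=\sup\{h(\psi):\psi\in\mathcal L^Q_\kappa\text{ bounded}\}$.

If $\psi\in\mathcal L^{wo}_{\lambda^+}$ has a model of size $\ge\nu\ge\lambda$, it has one of size $\nu$. The same holds for $\mathcal L^c_{\lambda^+}$ when $\nu^{\aleph_0}=\nu$. Satisfaction for $\mathcal L^{wo}$ is absolute. Satisfaction for $\mathcal L^c$ and $\mathcal L^{aa}$ is unchanged by countably closed forcing.

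**1.2 Definition.** (1) A colouring $f$ of $[\mu]^{<\omega}$ is *bad* if for every sequence $\langle c_n:n<\omega\rangle$ there is $\alpha<\omega_1$ such that no $Y\subseteq\mu$ of order type $\alpha$ has $f(w)=c_n$ for all $n$ and all $w\in[Y]^n$. Let $\beta(\chi)$ be the least cardinal carrying no bad colouring with $\chi$ colours. The hypothesis $(**)$ says that $\beta(\chi)$ exists for every $\chi$; see [BG] and [Sh 211, 3.5].

(2) $E(\lambda)$ says that every unbounded sentence of $\mathcal L^{wo}_{\lambda^+}$ has a model with $\omega_1$ indiscernibles.

(3) $R(\theta)$ says that $\theta$ is regular and uncountable, and that whenever $\varphi$ is $\Pi_2$, $a\in H(\theta)$ and $\varphi(\theta,a)$ holds, there is $\gamma<\theta$ with $\varphi(\gamma,a)$.

**1.3 Definition.** Fix a finite theory $T$, true in $H(\mu)$ for every strong limit $\mu$. It says that there is no largest cardinal, that each $H(\nu^+)$ exists and satisfies ZFC without Power Set, and that every set lies in some $H(\nu^+)$. We also put into $T$ the finitely many other facts about these $H(\mu)$ that we use inside its models.

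A *$T$-model* is a transitive set satisfying $T$. It is *closed* if it contains every countable subset of each of its ordinals. A *$Q$-model* is a $T$-model if $Q=wo$, a closed $T$-model if $Q\in\{c,aa\}$, and an $H(\mu)$ with $\mu$ strong limit if $Q=II$.

Each $a\in H(\kappa)$ is defined by an $\mathcal L_{\kappa,\omega}$ formula in any transitive set containing it. So at level $\kappa$ we may use parameters from $H(\kappa)$. We write $\kappa^M$ for $\omega$ if $\kappa=\omega$, and for $(\lambda^+)^M$ if $\kappa=\lambda^+$.

The next fact is a form of the result of [KfSh 150] mentioned above. We give a proof, using a coding method from [BT] and [Ve].

**1.4 Fact.** *Some sentence of $\mathcal L^{aa}_\omega$ holds in $H(\mu)$ for every strong limit $\mu$, and all its models of size $>2^{\aleph_2}$ are isomorphic to closed $T$-models.*

*Proof.* The sentence is $T$ together with: for every ordinal $\alpha$ and a club of countable $X$, the set $X\cap\alpha$ is an element of the model and is countable there. Let $M$ be a model of size $>2^{\aleph_2}$. It suffices to show that $\omega^M$ is standard and $M$ contains all reals. Then every countable subset of an ordinal of $M$ is in $M$, being contained in a countable set of $M$. This also gives well-foundedness.

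By the Erdős–Rado theorem there is a strictly monotone sequence $\langle a_\xi:\xi<\omega_2\rangle$ below an ordinal $\alpha$ of $M$. For $y<\alpha$ let $r(y)$ be the first index at which the sequence reaches or passes $y$, or $\omega_2$ if there is none. Let $\mathfrak H$ be a large $H(\chi)$ with Skolem functions and with these objects named. For countable $Z\prec\mathfrak H$, the set $Z\cap\alpha$ is an element of $M$.

Consider the following game on $\omega_2$. Player II opens with $\epsilon_0$. In round $k$, I plays $\beta_k\ge\epsilon_k$, and II plays $\gamma_k,\epsilon_{k+1}$ with $\beta_k<\gamma_k<\epsilon_{k+1}$. Player II wins if the hull $Z$ of the $\gamma_k$ misses every interval $[\epsilon_k,\beta_k]$.

Given a strategy for I, choose increasing $\gamma_k$ of cofinality $\omega_1$ closed under it. Player II defeats the strategy by playing these, with $\epsilon_k=\sup(Z\cap\gamma_k)+1$. The game is closed for II, so II has a winning strategy.

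Let $\xi_0<\xi_1<\cdots$ be the traces on $\omega_2$ of an increasing chain of elementary submodels of $\mathfrak H$ containing that strategy and all countable ordinals. For infinite $u\subseteq\omega$, let I play the $\xi_n$ with $n\in u$, and let $Z_u$ be the resulting hull. Then
$$x_u=\{y\in Z_u\cap\alpha:\xi_0<r(y)\le\sup_n\xi_n\}$$
is an element of $M$. Moreover $r[x_u]$ lies in $\bigcup_{n\in u}(\xi_n,\xi_{n+1})$ and meets each of these intervals.

Let $u_i=\{3n+i:n<\omega\}$. The sets $x_{u_0}$ and $x_{u_1}$ alternate in blocks. These blocks form a well-ordering of $M$ whose true type is $\omega$ or its reverse. So the type is $\omega$, and $\omega^M$ is standard. For infinite $w\subseteq\omega$, the model reads off $w$ from the position of $x_{\{3n+2:n\in w\}}$ among the blocks. $\square_{1.4}$

**1.5 Lemma.** *Let $\sigma(x)$ be a formula of $\mathcal L^Q_\kappa$ in the vocabulary $\{\in\}$. Suppose there is a bound on the ordinals $\nu$ such that $\sigma(\nu)$ holds in some $Q$-model. If $\nu$ is a cardinal and $H(\beth_\omega(\nu))\models\sigma(\nu)$, then $\nu<h^Q_\kappa$.*

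*Proof.* A sentence of $\mathcal L^Q_\omega$ defines the $Q$-models up to isomorphism; for $Q=aa$ use 1.4 and ignore small models. Add a constant $\nu$, the sentence $\sigma(\nu)$, and "every cardinal is at most some $\beth_n(\nu)$". A $Q$-model of this has size at most $\beth_\omega(|\nu|)$, so the resulting sentence is bounded. $\square_{1.5}$

For instance, the formula "$\nu=\kappa^M$" gives $\kappa<h^{wo}_\kappa$.

**1.6 Claim.** *Let $Q\in\{c,aa\}$. Let $D$ be an unbounded class of cardinals such that one formula defines $D\cap\mu$ over $H(\mu)$ for all strong limit $\mu$. Suppose that for $\delta\in D\setminus\kappa$, every $\psi\in\mathcal L^Q_\kappa$ with a model of size $\ge\delta$ has one of size $\delta$. Then $h^Q_\kappa<h^{II}_\kappa$.*

*Proof.* Let $\delta(\psi)$ be the least $\delta\in D\setminus\kappa$ in which $\psi$ has no model. It exists just when $\psi$ is bounded, and then $h(\psi)\le\delta(\psi)$. Apply 1.5 to "every ordinal below $\nu$ is below some $\delta(\psi)$". This gives $\sup_\psi\delta(\psi)<h^{II}_\kappa$. $\square_{1.6}$

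With $D=\{\nu:\nu^{\aleph_0}=\nu\}$ this recovers $h^c_\kappa<h^{II}_\kappa$.

Call a sentence of $\mathcal L^{wo}_{\lambda^+}$ *Skolemized* if it says three things: the structure expands a $T$-model; it satisfies a given first-order theory with built-in Skolem functions; and given constants name the elements of a given transitive set of size $\lambda$.

**1.7 Fact** (Silver [Si]). *Suppose that for each $\alpha<\omega_1$ some model of a Skolemized sentence has $\alpha$ indiscernibles, and that the types of their increasing tuples do not depend on $\alpha$. Then for every ordinal $\mu$, the Ehrenfeucht–Mostowski model generated by $\mu$ such indiscernibles satisfies the sentence.*

Indeed, each countable part of that model embeds in one of the given models. So it is well-founded and the constants have the right elements.

For $\psi\in\mathcal L^{wo}_{\lambda^+}$, let $\psi^*$ be a Skolemized sentence describing a $T$-model $M$ containing $\psi$, a model $\mathfrak A\in M$ of $\psi$, and an injection of $M$ into $\mathfrak A$. For $\nu\ge\lambda$, $\psi$ has a model of size $\nu$ iff $\psi^*$ does. The injection carries indiscernibles to indiscernibles of $\mathfrak A$.

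**1.8 Claim.** (1) ([Sh 211, 3.5]) *If $(**)$ holds, then $h^{wo}_\kappa<h^c_\kappa$ at every level.*

(2) *$(**)$ holds iff $E(\lambda)$ holds for every $\lambda$.*

*Proof.* Assume $(**)$. Let $\kappa=\lambda^+$ or $\kappa=\lambda=\omega$, and let $\beta=\beta(2^\lambda)$. If $\psi\in\mathcal L^{wo}_\kappa$ has a model of size $\ge\beta$, colour the finite subsets of a model of $\psi^*$ with universe $\beta$ by their types. By 1.7, $\psi$ is unbounded and has a model with $\omega_1$ indiscernibles. So $h^{wo}_\kappa\le\beta$, and $E(\lambda)$ holds.

A colouring that is bad in a closed $T$-model is really bad. Applying 1.5 to "every cardinal below $\nu$ carries a bad colouring with values in $\mathcal P(\lambda)$" gives $\beta<h^c_\kappa$.

Conversely, suppose $\beta(\chi)$ does not exist, and put $\lambda=\chi^{\aleph_0}$. Take a Skolemized sentence describing a $T$-model $M$ that contains ${}^\omega\chi$ and $H(\omega_1)$, a colouring $f:[\mu]^{<\omega}\to\chi$ that $M$ regards as bad, and an injection of $M$ into $\mu$. This sentence is unbounded.

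In a model with $\omega_1$ indiscernibles, their images form an uncountable set homogeneous for $f$, whose sequence of colours is in $M$. The existence of a homogeneous set with these colours and a given countable order type is absolute for $M$. This contradicts badness, so $E(\lambda)$ fails. $\square_{1.8}$

A *premouse* is an amenable structure $N=(J_\alpha[U],\in,U)$ in which $U$ is a normal measure on an ordinal, its *critical point*. Write $N_i$ for its iterated $\Sigma_0$-ultrapowers, $\pi_{ij}$ for the iteration maps, and $\tau_i$ for the critical points. It is *iterable* if all $N_i$ are well-founded.

**1.9 Fact** ([DJ1], [DJ2], [D], [DJK]).

(a) *$K$ is an inner model of ZFC + GCH + $V=K$, and is unchanged by set forcing. A set of ordinals is in $K$ iff it is constructible or belongs to an iterable premouse whose critical point is at least its supremum.*

(b) *A premouse that embeds elementarily in an iterable one is iterable. Iterability is absolute for $T$-models containing $\omega_1$.*

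(c) *The maps $\pi_{ij}$ are $\Sigma_1$-elementary, and the sequence of the $\tau_i$ is increasing and continuous. For $i<j$, the structures $N_i$ and $N_j$ have the same subsets of $\tau_i$, and the $\tau_k$ $(i\le k<j)$ are $\Sigma_0$-indiscernibles of $N_j$ over the range of $\pi_{ij}$. If $\mu>|N|$ is a cardinal, then $\tau_\mu=\mu$.*

(d) *If $N,P$ are iterable and $\zeta>|N|,|P|$ is regular, then $N_\zeta$ and $P_\zeta$ are levels of the hierarchy constructed from the club filter on $\zeta$. So one is an initial segment of the other.*

(e) *If there is an inner model with a measurable cardinal, then $K$ has a proper class of Ramsey cardinals, and so satisfies $(**)$. If there is none, then the following holds.*

> (Cov) *Every countable set of ordinals is contained in some $y\in K$ with $|y|\le\aleph_1$.*

For a $T$-model $M$ containing $\omega_1$, define $K^M$ by (a). Then $K^M\subseteq K$, and $K^{H(\mu)}=K_\mu$.

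Let $\mu\in M$ be a cardinal of $K$ with $\mu\ge\omega_1$. We say that $M$ is *full below $\mu$* if $K_\mu\subseteq M$. In that case $K^M_\mu=K_\mu$, since the premice witnessing membership in $K$ can be chosen in $K_\mu$.

## §2 Large cardinals are needed

**2.1 Definition.** A level $\kappa$ is *pinned* if there is a first-order sentence $\Phi$, with a parameter in $H(\kappa)$, such that:

- $H(\mu)\models\Phi$ for every strong limit $\mu>\kappa$;
- for every $\nu$, all sufficiently large $T$-models of $\Phi$ contain all countable subsets of $\nu$.

Suppose Cov holds, $\nu\ge\omega_2$, and $M$ is full below $\nu^+$ and contains all countable subsets of $\omega_2$. Then $M$ contains all countable subsets of $\nu$: cover such a set by some $y\in K_{\nu^+}$ of order type $<\omega_2$, and pull back along the enumeration of $y$. This is how we verify the second clause.

**2.2 Lemma.** *If $\kappa$ is pinned, then $h^{wo}_\kappa=h^c_\kappa$.*

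*Proof.* Let $\psi\in\mathcal L^c_\kappa$ be bounded, and let $\nu_0=h(\psi)+\kappa$. Let $\sigma(\nu)$ be the first-order formula "$\Phi$ holds and $\psi$ has a model of size $\nu$".

Suppose a $T$-model $M$ satisfies $\sigma(\nu)$ with $\nu$ very large. By the Löwenheim–Skolem theorem in $M$, it has a structure which it regards as a model of $\psi$, with universe an ordinal in $[\nu_0,(\nu_0^{\aleph_0})^+)$. As $M$ contains all countable subsets of that ordinal, this really is a model of $\psi$, which is impossible. So 1.5 applies and gives $h(\psi)\le h^{wo}_\kappa$. $\square_{2.2}$

**2.3 Lemma.** *If a $T$-model $M$ is not full below $\mu$, there is an iterable premouse $N\in K_\mu$ such that every subset of $\mu$ in $K^M$ belongs to $N_\mu$.*

*Proof.* Let $x\in K\setminus M$ be a bounded subset of $\mu$. Then $x\notin L$. By 1.9(a),(b) and a Skolem hull taken in $K$, there is an iterable $N\in K_\mu$ containing $x$, with critical point $\ge\sup x$.

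Let $f\subseteq\mu$ be in $K^M$, and let $\zeta$ be a large regular cardinal. By 1.9(c) it suffices to show that $f\in N_\zeta$. This is clear if $f\in L$.

Otherwise $f$ belongs to an iterable $P\in M$. By iterating in $M$, we may assume that the critical point of $P$ is above $\mu$. If $N_\zeta\subseteq P_\zeta$, then $x\in P\subseteq M$, which is false. So $f\in P_\zeta\subseteq N_\zeta$ by 1.9(d). $\square_{2.3}$

**2.4 Lemma.** *Suppose $E(\chi)$ fails in $K$. Then Cov holds. Moreover, there is a first-order sentence $\Phi_0$ with a parameter in $H(\chi^+)^K$ such that:*

- *$H(\mu)\models\Phi_0$ for all strong limit $\mu>\chi$;*
- *a $T$-model of $\Phi_0$ is full below each regular cardinal $\mu>\chi$ belonging to it.*

*Proof.* Cov follows from 1.8(2) and 1.9(e). Let $\psi$ be a counterexample to $E(\chi)$ in $K$. Let $\Phi_0$ say that for every cardinal $\mu>\chi$, the core model contains a model of $\psi$ with universe $\mu$.

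Suppose $M\models\Phi_0$ is not full below $\mu$. Take $N$ as in 2.3, and a model $\mathfrak A\in K^M$ of $\psi$ with universe $\mu$. Enumerate the quantifier-free formulas of its vocabulary by $\chi$, and code their satisfaction in $\mathfrak A$ by a subset of $\mu$ in $K^M$.

This subset lies in $N_\mu$, hence in the range of $\pi_{i\mu}$ for some $i<\mu$ with $\tau_i>\chi$. By 1.9(c), the $\tau_k$ $(i\le k<\mu)$ are indiscernibles for $\mathfrak A$. Their sequence lies in $K$, contrary to the choice of $\psi$. $\square_{2.4}$

**2.5 Conclusion.** *Let $\lambda\ge\aleph_2+2^{\aleph_0}$. If $h^{wo}_{\lambda^+}<h^c_{\lambda^+}$, then $K\models E(\chi)$ for every cardinal $\chi\le\lambda$ of $K$.*

*Proof.* Otherwise take $\Phi_0$ from 2.4. The family of countable subsets of $\omega_2$ belongs to $H(\lambda^+)$, so we may add it as a parameter. By the remark after 2.1, the resulting sentence pins $\lambda^+$. This contradicts 2.2. $\square_{2.5}$

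**2.6 Claim.** *If $\lambda\ge\aleph_2$ and $E(\lambda)$ holds, then $K\models E(\chi)$ for every cardinal $\chi\le\lambda$ of $K$.*

*Proof.* Otherwise take $\Phi_0$ from 2.4. Apply $E(\lambda)$ to a Skolemized sentence describing a $T$-model of $\Phi_0$ with an injection into its ordinals. We obtain a model with indiscernible ordinals $e_j$ $(j<\omega_1)$. Choose one with $e_\omega$ least.

As in the theory of $0^\#$ [Kan, §9], minimality implies that a term whose value is an ordinal below $e_j$ does not depend on its arguments $\ge e_j$. Hence the model $M$ generated by $\lambda^{++}$ such indiscernibles has $|e_j|\le\lambda+|j|$.

By 2.4, $M$ is full below $\lambda^+$. So Cov gives $y\in M$ of size $\le\aleph_1$ containing all $e_{\omega_2\cdot n}$, $n<\omega$. Write $y$ as a term in finitely many indiscernibles. Some interval $[\omega_2\cdot n,\omega_2\cdot(n+1))$ contains none of their indices. Then $e_j\in y$ for every $j$ in this interval, so $|y|\ge\aleph_2$, a contradiction. $\square_{2.6}$

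**2.7 Lemma.** *Assume CH and $h^{wo}_{\aleph_2}<h^c_{\aleph_2}$, and let $\theta=\omega_2$. Then $L\models R(\theta)$.*

*Proof.* If $0^\#$ exists, this follows from $L_\theta\prec L$. Otherwise $K=L$ and Cov holds.

Suppose that in $L$ a $\Pi_2$ formula $\varphi(x,a)$, with $a\in L_\theta$, holds of $\theta$ and of no smaller ordinal. Let $\Phi$ have as parameters $a$ and the family of countable subsets of $\omega_1$. Let it say that $L_\zeta\models\varphi(\omega_2,a)$ for every cardinal $\zeta>\omega_2$ of $L$ with $a\in L_\zeta$. Here $\omega_2$ is computed in the model of $\Phi$.

For each $\gamma<\theta$ choose a cardinal $\zeta_\gamma>\theta$ of $L$ with $L_{\zeta_\gamma}\models\neg\varphi(\gamma,a)$. A $T$-model $M$ of $\Phi$ that contains all the $\zeta_\gamma$ must have $\omega_2^M=\theta$. It then contains all countable subsets of $\omega_2$. So $\Phi$ pins the level $\aleph_2$, contradicting 2.2. $\square_{2.7}$

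## §3 Separating $h^{wo}$ from $h^c$

We use the following theorem on iterated Namba forcing ([Sh f, Ch. XI]; see also [J]). In $L$, form the revised countable support iteration whose steps are Namba forcing followed by a Lévy collapse to $\aleph_1$ of the size of the forcing so far. For inaccessible $\gamma$, its initial part $\mathbb R_\gamma\subseteq L_\gamma$ has the following properties:

- it is $\gamma$-c.c., adds no reals, and makes $\gamma=\omega_2$;
- it gives countable cofinality to unboundedly many $L$-regular cardinals below $\gamma$;
- it is a complete subforcing of all later stages.

Its definition is absolute to $L_\mu$ for limit cardinals $\mu>\gamma$.

**3.1 Notation.** In this section and the next, $V=K[g]$, where $g$ is generic for a forcing $\mathbb R\in K$. There are four cases, each with a cardinal $\theta$ and a class of *eligible* levels.

- *Case 1.* $V=K$, $\mathbb R$ is trivial, and $\theta=\omega_2$. All levels are eligible.
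- *Case 2.* The same, except that $E(\lambda)$ holds for a fixed uncountable $\lambda$ and only $\lambda^+$ is eligible.
- *Case 3.* $K=L$, $\theta_0$ is $\Sigma_3$-correct in $L$, $\theta=\theta_0^+$, and $\mathbb R=\mathbb R_\theta$. In this case $\mathbb R_x$ denotes the forcing adding $x$ Cohen reals. The levels below $\theta_0$ are eligible.
- *Case 4.* $K=L$, $\theta=\theta_0$ is correct and satisfies $R(\theta)$ in $L$, and $\mathbb R=\mathbb R_\theta$ is the Namba iteration. Here $\theta$ is inaccessible in $L$, since "$x$ is a cardinal above $\nu$" is $\Pi_1$. Only $\theta=\omega_2^V$ is eligible.

In every case Cov holds in $V$. From $\theta$ upward, $V$ satisfies GCH and has the same cardinals as $K$.

**3.2 Observation.** *Let $\kappa$ be eligible and $\psi\in H(\kappa)$. Each true statement about $\psi$ and ordinals is forced by some $p\in g$, about some name $\dot\psi$ for $\psi$, with $p,\dot\psi\in K\cap H(\kappa)$.*

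In Case 4 this follows from the chain condition. In Case 3 we first permute the coordinates of $g$, so that $\psi$ depends only on an initial segment of length $<\kappa$, and then use homogeneity. Such a permutation does not change $V$.

**3.3 Lemma.** *There is a formula $\varphi_0$, with parameter $\theta$ (and $\lambda$ in Case 2), such that $K_\rho\models\varphi_0$ for some limit cardinal $\rho>\theta$ of $K$. In Cases 2–4, the least such $\rho$ satisfies $h^{wo}_\kappa\le\rho$ for every eligible $\kappa$.*

*Proof.* In Case 1 take a trivial $\varphi_0$.

In Case 2, a sentence $\psi\in\mathcal L^{wo}_{\lambda^+}$ is unbounded iff $\psi^*$ has a model of size $\lambda$ with $\omega_1$ indiscernibles, by $E(\lambda)$ and 1.7. Let $\varphi_0$ say that each $\psi$ either meets this condition or has no model in some cardinality $\ge\lambda$.

In Cases 3 and 4 work in $L$. Let $u(x,p,\dot\psi)$ be the following statement:

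> $x$ is a cardinal (inaccessible in Case 4); $p,\dot\psi\in L_x$ are a condition and a name for $\mathbb R_x$; and $p$ forces over $\mathbb R_x$ that $\dot\psi$ is an $\mathcal L^{wo}$-sentence with a model in each cardinality $\ge x$.

This is $\Pi_2$. For a condition and a name $p,\dot\psi\in L_{\theta_0}$ we claim that
$$u(\theta,p,\dot\psi)\iff L_{\theta_0}\models\exists x\,u(x,p,\dot\psi).$$
From left to right, use $\Sigma_3$-correctness in Case 3, and $R(\theta)$ with correctness in Case 4. From right to left, correctness shows that $u(x,p,\dot\psi)$ is true for some $x<\theta_0$. Unboundedness then persists from the $\mathbb R_x$-extension to the $\mathbb R_\theta$-extension.

Let $\varphi_0$ say that for every such pair, either the right-hand side holds, or there is a cardinal $\nu\ge\theta$ such that $p$ does not force $\dot\psi$ to have a model of size $\nu$. By the equivalence and Replacement, $\rho$ exists.

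Suppose a bounded $\psi\in\mathcal L^{wo}_\kappa$ had a model of size $\rho$. By 3.2, some such pair would force both facts. The first alternative of $\varphi_0$ contradicts boundedness, and the second contradicts the Löwenheim–Skolem theorem. $\square_{3.3}$

Fix the least such $\rho$. From now on, $W$ denotes either $V$ or one of the extensions $V[G]$ defined in 4.4. These are countably closed extensions with the same $K$ and the same $H(\rho^+)$. Call a closed $T$-model *good* if it satisfies Cov. In $W$, every $H(\mu)$ with $\mu$ strong limit is good.

**3.4 Lemma.** *The following hold in $W$.*

(1) *A good model is full below each cardinal $\mu>\omega_2$ of $K$ that belongs to it.*

(2) *One formula defines $\theta$ in every good model containing $\theta^+$.*

(3) *$\rho<h^c_\kappa$ for every eligible $\kappa$.*

*Proof.* (1) Otherwise take $N$ as in 2.3, and let $i=\omega_2$. The set $\{\tau_{i+n}:n<\omega\}$ is in $M$. By Cov in $M$, the ordinal $\tau_{i+\omega}$ has a cofinal subset in $K^M$ of order type $<\omega_2$. Its enumeration lies in $N_\mu$, hence in $N_{i+\omega}$, where $\tau_{i+\omega}$ is regular. This is impossible.

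(2) In Cases 1 and 2, $\theta$ is the $\omega_2$ of $K^M$, by (1).

In Case 3, $M$ has all the reals and the true cardinals up to $\theta^+$. So $\theta=(2^{\aleph_0})^M$.

In Case 4, $\theta=\omega_2^M$. Otherwise some $L$-regular cardinal above $\omega_2^M$ has countable cofinality. Since $M$ is closed, this contradicts Cov in $M$.

(3) Use the formula "the model is good, and no limit cardinal $\mu$ of $K$ with $\theta<\mu<\nu$ has $K_\mu\models\varphi_0$". By (1) and (2), it fails in every closed $T$-model when $\nu>\rho$. It holds of $\rho$ in $H(\beth_\omega(\rho))$. Apply 1.5. $\square_{3.4}$

**3.5 Conclusion.** *In Cases 2–4, $W\models h^{wo}_\kappa<h^c_\kappa$ for every eligible $\kappa$.*

*Proof.* A sentence of $\mathcal L^{wo}_\kappa$ that is bounded in $W$ is bounded in $V$. By 3.3 it has no model of size $\rho$ in $V$, hence none in $W$. So $h^{wo}_\kappa\le\rho<h^c_\kappa$ in $W$. $\square_{3.5}$

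The correctness assumed in Case 4 adds no strength.

**3.6 Claim.** *If $R(\theta)$ holds, then $\theta$ is correct and satisfies $R(\theta)$ either in $L$ or in some $L_{\theta'}\models\mathrm{ZFC}$.*

*Proof.* The property $R(\theta)$ passes to $L$, because the relativization of a $\Pi_2$ formula to $L$ is $\Pi_2$. Work in $L$, and suppose $\theta$ is not correct. Then for some formula $\varphi$ and some $a\in L_\theta$, the least uncountable cardinal $\zeta$ with $a\in L_\zeta\models\varphi(a)$ exists and is $\ge\theta$.

Let $H$ be the Skolem hull of $\theta$ in $L_{\zeta^+}$. If $\theta\in H$, then $\theta$ is the unique solution of a $\Pi_2$ formula with parameters in $L_\theta$, contrary to $R(\theta)$. So $\theta\notin H$.

Since $\zeta\in H$, there is a least ordinal $\theta'\in H$ above $\theta$. Then $H\cap L_{\theta'}=L_\theta$, so $L_\theta\prec L_{\theta'}$. Also $\theta'$ is regular, since a singularizing map in $H$ would have its range in $\theta$. Thus $L_{\theta'}\models\mathrm{ZFC}$, and elementarity gives both properties of $\theta$ there. $\square_{3.6}$

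## §4 Independence for stationary logic

We now realize each of the three possible positions of $h^{aa}_\kappa$, at all eligible levels at once. The first step is to make the cardinals of $K$ visible to stationary logic. For $V=L$ and $V=K$, the resulting equality 4.3 is in [KfSh 150] and [Sh 211, 3.6]. We need a version that also works in generic extensions.

In Case 4, every set of ordinals $b$ is *allowed*, and $I_b=L[b]$. In the other cases only $b=\emptyset$ is allowed, and $I_b=K$. We order the subsets of $\alpha^{<\omega}$ in $I_b$ by a relation $<_b$. For $L$ and $L[b]$ it is the canonical well-ordering.

If $K\ne L$, compare two such sets in the canonical well-ordering of any iterable premouse that contains both and has critical point above $\alpha$. By 1.9(c),(d), the choice of premouse does not matter, and each such premouse contains an initial segment of this order. Using 1.9(b), we get in all cases:

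> $(\star)$ Let $\bar X$ be the transitive collapse of a countable elementary submodel of a large $H(\chi)$, and let $\alpha,b\in\bar X$. Then the subsets of $\alpha^{<\omega}$ in $I_b^{\bar X}$ form an initial segment of $<_b$, on which $\bar X$ computes $<_b$ correctly.

For allowed $b\subseteq\alpha$, call $F:[\alpha]^{<\omega}\to\alpha$ *early* if it is in $I_b$ and $<_b$-precedes every map in $I_b$ from a smaller ordinal onto $\alpha$. For a set of ordinals $y$, put
$$t(y,\nu,b)=\big(\mathrm{otp}(y\cap\nu),\ \mathrm{otp}(y),\ \{\mathrm{otp}(y\cap\xi):\xi\in b\cap y\}\big).$$
Define a set $\mathcal A$ of triples $(\nu,\alpha,b)$, with $\nu\le\alpha<\omega_1$ and $b\subseteq\alpha$ allowed, by recursion on $\nu$:

> $(\nu,\alpha,b)\in\mathcal A$ iff there is an early $F$ such that no $F$-closed $y\subseteq\alpha$ has $t(y,\nu,b)\in\mathcal A\cap L_\nu$.

This definition takes place in $H(\omega_1)$, so closed $T$-models compute $\mathcal A$ correctly. For $\gamma>\omega_1$ and allowed $B\subseteq\gamma$, let $S(\gamma,B)$ be the set of countable $y\subseteq\gamma$ with $t(y,\omega_1,B)\in\mathcal A$.

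**4.1 Lemma.** *The following hold in $W$.*

(1) *If $S(\gamma,B)$ is stationary, then $\gamma$ is a cardinal of $K$.*

(2) *If $\gamma>\omega_2$ is a cardinal of $K$, then $S(\gamma,B)$ is stationary for some allowed $B$.*

*Proof.* Call $F$ a *witness* if it is early for $\gamma,B$ and no member of $S(\gamma,B)$ is closed under it. Take a countable $X\prec H(\chi)$ containing $\gamma$ and $B$, with collapse $\bar X$. The image of $(\omega_1,\gamma,B)$ under the collapse is $(\nu,\alpha,b)=t(X\cap\gamma,\omega_1,B)$.

For countable $y$, the triple $t(y,\omega_1,B)$ lies in $L_{\omega_1}$, because either $B=\emptyset$ or all reals are constructible. The set $\mathcal A\cap L_{\omega_1}$ collapses to $\mathcal A\cap L_\nu$.

Let $F\in I_b^{\bar X}$. Whether some $F$-closed $y$ has $t(y,\nu,b)$ equal to a given triple in $L_\nu$ is a question about the ill-foundedness of a tree. So it is absolute for $\bar X$. Together with $(\star)$, this shows that $\bar X$ regards $F$ as a witness iff $F$ verifies that $(\nu,\alpha,b)\in\mathcal A$.

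If there were a witness, there would be one in $X$. Then $X\cap\gamma$ would be closed under it and would belong to $S(\gamma,B)$, which is absurd. So there is no witness.

(1) Suppose $\gamma$ is not a cardinal of $K$. Then $I_b^{\bar X}$ contains a map from a smaller ordinal onto $\alpha$. By $(\star)$ it contains every early $F$ on $\alpha$. None of these is a witness in $\bar X$, so $X\cap\gamma\notin S(\gamma,B)$. The sets $X\cap\gamma$ contain a club.

(2) In Cases 1, 2 and 4, choose $B\subseteq\theta$ with $V=I_B$, and run the argument above in $V$. There every $F$ on $\gamma$ is early, so the absence of a witness means that $S(\gamma,B)$ is stationary.

In Case 3, run it in $L$. The set $\mathcal A$ is the same in $L$ and $V$, by the absoluteness just used, and c.c.c. forcing preserves stationarity. Finally, the countably closed forcing from $V$ to $W$ preserves both $\mathcal A$ and stationarity. $\square_{4.1}$

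**4.2 Definition.** A good model $M$ is *exact* if for each cardinal $\gamma>\omega_2^M$ of $K^M$ there is an allowed $B\in M$ with $S(\gamma,B)$ stationary.

Among closed $T$-models, exactness is expressed by a sentence of $\mathcal L^{aa}_\omega$. By 4.1(2), every $H(\mu)$ with $\mu$ strong limit is exact. By 4.1(1) and 3.4(1), an exact model of height $\mu>\omega_2$ has $K^M=K_\mu$, and $\mu$ is a limit cardinal of $K$.

**4.3 Lemma.** *In $V$, $h^c_\kappa<h^{aa}_\kappa=h^{II}_\kappa$ for every eligible $\kappa$.*

*Proof.* Let $\psi\in\mathcal L^{II}_\kappa$ be bounded. By 3.2, take $p$ and $\dot\psi$ such that $p$ forces the value of $h(\dot\psi)$. Let $\sigma(\nu)$ say that the model is exact, and that in its core model some $q\le p$ forces over $\mathbb R$ that $\dot\psi$ has a model of size $\nu$.

A large exact model identifies $\theta$ and $\mathbb R$, and evaluates this forcing statement correctly. So the possible $\nu$ are bounded. By 1.5, every $\nu\ge\kappa+\rho$ in which $\psi$ has a model is below $h^{aa}_\kappa$. Since also $\kappa+\rho<h^{aa}_\kappa$, we get $h(\psi)\le h^{aa}_\kappa$. The strict inequality follows from $h^c_\kappa<h^{II}_\kappa$. $\square_{4.3}$

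**4.4 Definition.** In $K$, define a function $s$ on cardinals in one of two ways.

- *Long version.* $s(\eta)=\zeta^{++}$, where $\zeta$ is the least $\Sigma_3$-correct cardinal above $\eta+\rho$.
- *Short version.* $s(\eta)=\beta((\eta+\rho)^{++})^{++}$ if $(**)$ holds in $K$, and $s(\eta)=(\eta+\rho)^{++}$ otherwise.

Let $\eta^*$ be the least correct cardinal of $K$ above $s(\eta)$. Let $C$ be the least closed class that contains $\omega$ and is closed under $\eta\mapsto\eta^*$. Put $D=s[C]$.

In $V$, let $\mathbb P$ be the Easton product, indexed by $D$, of the collapses $\mathrm{Col}(s(\eta),(\eta^*)^+)$ for $\eta\in C$. Let $G$ be generic for $\mathbb P$, and let $W=V[G]$.

For $\delta=s(\eta)\in D$ we have $\mathbb P=\mathbb P_{<\delta}\times\mathbb P_{\ge\delta}$. The first factor has size at most $\eta^+<\delta$. The second is ${<}\delta$-closed and weakly homogeneous. The usual Easton analysis gives the following.

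- $W\models\mathrm{ZFC}$, and every ${<}\delta$-sequence of elements of $V$ lies in $V[G_{<\delta}]$. In particular $K$ and $H(\rho^+)$ are unchanged.
- The cardinals collapsed are exactly those in the intervals $(s(\eta),(\eta^*)^+]$. Each cardinal of $W$ lies in $[\eta,s(\eta)]$ for some $\eta\in C$.
- In $W$, $D$ is the class of cardinals $\delta>\omega_2$ with $(\delta^+)^K<\delta^+$.
- If GCH holds in $V$, it holds in $W$.

**4.5 Claim.** (1) *If $V=K$ satisfies $(**)$, so does $W$.*

(2) *Let $\kappa$ be eligible, $\psi\in H(\kappa)^W$ and $\delta\in D\setminus\kappa$. Each statement about $\psi$ and ordinals that is true in $V[G_{\le\delta}]$ is forced over $\mathbb R*\mathbb P_{\le\delta}$ by a condition $p$ of the generic filter, about a name $\dot\psi$ for $\psi$, with $p,\dot\psi\in K\cap H(\kappa)^W$.*

*Proof.* (1) Given $\chi$, take $\eta\in C$ above $\chi$, and let $\mu=\beta(\eta^{++})^K$. Then $\mu<s(\eta)$. So a colouring $f:[\mu]^{<\omega}\to\chi$ in $W$ has a $\mathbb P_{<s(\eta)}$-name.

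In $V$, colour $w$ by the partial function sending a condition to the value it forces for $f(w)$. This uses at most $\eta^{++}$ colours, so it is not bad. Its homogeneous sets show that $f$ is not bad.

(2) In Cases 2–4 we have $\kappa\le\rho$, and we use 3.2 and the homogeneity of $\mathbb P$. Homogeneity also settles $\kappa=\omega$.

So assume Case 1 and $\kappa=\lambda^+$. Let $s(\eta)$ be the first element of $D$ above $\lambda$. Code $\psi$ by a subset of $\lambda$, which lies in $V[G_{<s(\eta)}]$. As $|\eta|\le\lambda$ in $W$, all conditions of $\mathbb P_{<s(\eta)}$ are in $H(\kappa)^W$. By homogeneity of the other factors, $p$ can be chosen among them.

To get a small name, choose $\lambda$ conditions in $G_{<s(\eta)}$ deciding the bits of the code. It suffices to cover them by a set in $V$ that has size $\le\lambda$ in $W$. The whole of $\mathbb P_{<s(\eta)}$ will do, unless $\lambda=\eta$ is a singular limit point of $C$.

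In that case, split the conditions into $\mathrm{cf}^V(\lambda)$ sets of size $<\lambda$. Each lies in an extension by a forcing of size $<\lambda$, so it is covered by a set in $V$ of size $<\lambda$. For the same reason, the family of these covers is contained in a family in $V$ of fewer than $\lambda$ sets of size $<\lambda$. Take its union. $\square_{4.5}$

**4.6 Lemma.** *In $W$, let $\kappa$ be a level and $\delta\in D\setminus\kappa$. If $\psi\in\mathcal L^{aa}_\kappa$ has a model of size $\ge\delta$, it has one of size $\delta$. Hence $h^{aa}_\kappa<h^{II}_\kappa$.*

*Proof.* Let $\delta=s(\eta)$, and let $\dot\psi\in H(\delta)^V$ be a $\mathbb P_{<\delta}$-name for $\psi$. The given model lies in an extension by a set-sized initial part of $\mathbb P$, and satisfies $\psi$ there. By homogeneity there is $p\in G_{<\delta}$ for which the following holds in $V$:

> There are a separative ${<}\delta$-closed forcing $\mathbb Q$ and an ordinal $\nu\ge\delta$ such that $(p,1)$ forces over $\mathbb P_{<\delta}\times\mathbb Q$ that $\dot\psi$ has a model with universe $\nu$.

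This statement is $\Sigma_2$. The cardinal $\eta^*$ is still correct in $V$, as $\mathbb R$ is small. So we may take $\mathbb Q,\nu\in H(\eta^*)$.

Let $\mathbb C=\mathrm{Col}(\delta,(\eta^*)^+)$. Forcing further with $\mathbb C$ is countably closed. It therefore keeps the model a model, and gives it size $\delta$. But $\mathbb Q\times\mathbb C$ is forcing equivalent to $\mathbb C$. So $\psi$ has a model of size $\delta$ in $V[G_{\le\delta}]$, and hence in $W$. The last assertion follows from 1.6. $\square_{4.6}$

**4.7 Lemma.** *In the long version, $W\models h^c_\kappa<h^{aa}_\kappa$ for every eligible $\kappa$.*

*Proof.* Let $\xi_1<\xi_2<\xi_3$ be the first three correct cardinals of $K$ above $\kappa+\theta$. We first find $\delta\in D$ with $|\mathbb P_{<\delta}|<\xi_2<\xi_3<\delta$.

Say $\kappa+\theta\in[\eta,s(\eta)]$, where $\eta\in C$ and $s(\eta)=\zeta^{++}$. Recall that a $\Sigma_3$-correct cardinal is a limit of correct ones. If $\kappa+\theta<\zeta$, take $\delta=s(\eta)$. Otherwise $\xi_1=\eta^*$, and we take $\delta=s(\eta^*)$.

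Now $\xi_2$ is correct in $V_1=V[G_{<\delta}]$, and $V_1$ has the same $H(\delta)$ as $W$. Suppose $\psi\in\mathcal L^c_\kappa$ has a model of size $\ge\xi_2$ in $W$. The $\Pi_2$ statement "$\psi$ has a model in every cardinality $\nu=\nu^{\aleph_0}\ge\kappa$" then holds in $H(\xi_2)$, and therefore in $V_1$. So $\psi$ is unbounded in $W$. Thus $h^c_\kappa\le\xi_2$.

Let $\sigma(\nu)$ say that the model $M$ is exact, that $\nu$ is a cardinal of $K^M$, and that fewer than three cardinals $\xi\in(\kappa^M+\theta,\nu)$ of $K^M$ satisfy $K^M_\xi\prec_{\Sigma_2}K^M_\nu$.

If $\nu>\xi_3$, this fails in every closed $T$-model: $\kappa^M\le\kappa$, and $K_{\xi_i}\prec_{\Sigma_2}K_\nu$ for $i=1,2,3$. It holds of $\xi_3$ in $H(\beth_\omega(\xi_3))$. By 1.5, $\xi_3<h^{aa}_\kappa$. $\square_{4.7}$

**4.8 Lemma.** *In the short version, $W\models h^c_\kappa=h^{aa}_\kappa$ for every eligible $\kappa$.*

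*Proof.* Call a cardinal $\mu$ of $K$ *$s$-closed* if it is a limit cardinal above $\rho$ and $s(\eta)<\mu$ for all cardinals $\eta<\mu$. In the short version this is a first-order property of $K_\mu$, in the parameters of $\varphi_0$.

The $s$-closed cardinals of $W$ are exactly the limit points of $C$. Indeed, no cardinal in $(\eta,s(\eta)]$ is $s$-closed, and the successor points of $C$ are collapsed. Such a $\mu$ is correct in $K$. So $K_\mu$ computes $C\cap\mu$, $D\cap\mu$ and the forcings $\mathbb R*\mathbb P_{\le\delta}$ $(\delta<\mu)$ correctly.

Let $\psi\in\mathcal L^{aa}_\kappa$ be bounded. Let $\delta_0$ be the least element of $D\setminus\kappa$ in which $\psi$ has no model. By 4.6, $h(\psi)\le\delta_0$. By 4.5(2), take $p$ and $\dot\psi$ such that $p$ forces that $\dot\psi$ has no model of size $\delta_0$.

In $K$, let $\vartheta(\delta)$ be the statement

> $\delta\in D\setminus\kappa$, and $p$ forces over $\mathbb R*\mathbb P_{\le\delta}$ that $\dot\psi$ has no model of size $\delta$.

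If $\kappa=\lambda^+$, we express $\delta\ge\kappa$ by $\delta>\lambda$. Since $p$ belongs to the generic filter, $\delta_0$ is the least solution of $\vartheta$.

Let $\sigma(\nu)$ say that the model $M$ is good, and that $K^M_\mu\models\neg\exists\delta\,\vartheta(\delta)$ for every $s$-closed cardinal $\mu<\nu$ of $M$ such that $K^M_\mu$ contains the parameters. By the second paragraph, $\sigma(\delta_0)$ holds in $H(\beth_\omega(\delta_0))$.

Let $\mu_1$ be the first limit point of $C$ above $\delta_0$, and suppose $M$ is good with $\mu_1<\nu\in M$. Then $\mu_1$, being a cardinal of $W$, is a cardinal of $M$. By 3.4, $M$ identifies $\theta$ and has $K^M_{\mu_1}=K_{\mu_1}$. This structure satisfies $\vartheta(\delta_0)$, so $\sigma(\nu)$ fails in $M$.

Now 1.5 gives $h(\psi)\le\delta_0<h^c_\kappa$. $\square_{4.8}$

## §5 Conclusions

**5.1 Proof of Theorem 0.1.** In each case of 3.1 we have three models: $V$, the long extension and the short extension. By 4.3 and 4.6–4.8, at all eligible levels they satisfy, respectively,
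$$h^c_\kappa<h^{aa}_\kappa=h^{II}_\kappa,\qquad h^c_\kappa<h^{aa}_\kappa<h^{II}_\kappa,\qquad h^c_\kappa=h^{aa}_\kappa<h^{II}_\kappa .$$
They satisfy GCH except in Case 3. It remains to compare $h^{wo}_\kappa$ with $h^c_\kappa$.

(1) Use Case 1 with $V=L$. In all three models every countable set of ordinals is constructible, so a trivial sentence pins every level. By 2.2 we get the non-strict patterns. For the strict patterns, use Case 3 with $\theta_0>\mu$, and 3.5.

(2) Assume $(**)$. By 1.8(2) and 2.6, it holds in $K$. Use Case 1 over $K$. By 4.5(1), all three models satisfy $(**)$, so 1.8(1) makes the patterns strict at every level. Conversely, if $h^{wo}_\kappa<h^c_\kappa$ for a proper class of levels, then $K\models(**)$ by 2.5 and 1.8(2).

(3) By 2.6, $E(\aleph_n)$ implies $K\models E(\aleph_n)$. Use Case 2 with $\lambda=\aleph_n$, and 3.5. The converse is 2.5.

(4) Use 3.6, Case 4 and 3.5. The converse is 2.7. $\square_{0.1}$

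**5.2 Concluding Remarks.** (1) The hypothesis in 0.1(4) is strictly weaker than "Ord is Mahlo". That scheme gives $\Sigma_3$-correct inaccessibles $\theta<\theta'$, and then $H(\theta')\models R(\theta)$.

It is strictly stronger than a reflecting cardinal in the sense of [GoSh 507], that is, a correct inaccessible. By 3.6 we may assume that $\theta$ is reflecting. As this property is $\Pi_2$, $\theta$ is then a limit of reflecting cardinals.

(2) The hypothesis $E(\aleph_n)$ is strictly weaker than $(**)$. The latter gives arbitrarily large $\omega$-Erdős cardinals, hence an inaccessible $\iota>h^{wo}_{\aleph_{n+1}}$, and $H(\iota)\models E(\aleph_n)$. The arguments for 0.1(3) are not special to $\aleph_n$: both 2.5 and Case 2 apply to any $\lambda\ge\aleph_2+2^{\aleph_0}$.

(3) We leave two questions open. First, does $h^{wo}_\kappa<h^c_\kappa$ at all levels imply $(**)$ in $V$, and not only in $K$? Second, which of the strict patterns are compatible with a supercompact cardinal? Our proofs that $h^{aa}_\kappa$ can equal one of its neighbours depend on the core model. A similar question for the Härtig quantifier is recorded as open in [VW].
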